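\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Long-time heat asymptotics]{A direct proof of the long-time heat
kernel asymptotics on an asymptotically conic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sher's theorem that the heat kernel of an
asymptotically conic manifold is polyhomogeneous for large time, with the
same leading orders and in every dimension $n\geq2$. The proof does not use
the Schwartz kernel of the low-energy resolvent. We expand the resolvent of a
single function, and then pass from one spatial variable to two by a Taylor
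formula in which polyharmonic functions take the place of polynomials.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns heat flow, at large times, on manifolds whose ends open
out like cones.

\begin{definition}
A connected Riemannian manifold $(M,g)$ of dimension $n\geq2$ is
\emph{asymptotically conic} if it is the interior of a compact manifold
$\bar M$ with nonempty boundary $N$, and in a collar $[0,\delta)_x\times N_y$
\[g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2},\]
where the metrics $h(x)$ on $N$ are smooth down to $x=0$. When $n=2$, we take
$N$ to be connected.
\end{definition}

Put $r=1/x$. After scaling $g$ by a constant, we may assume that the collar
contains $\{r\geq2\}$ and that $r$ extends smoothly to $M$ with $r\geq1$. We
write $\Delta$ for the nonnegative Laplacian of $g$, $\Delta_N$ for that of
$h(0)$, and $H(t,z,z')$ for the kernel of $e^{-t\Delta}$. Primes refer to the
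point $z'$.

Sher \cite{sh} described $H$ in every regime in which $t\to\infty$. His proof
starts from the Schwartz kernel of the low-energy resolvent, which Guillarmou
and Hassell \cite{gh} constructed for $n\geq3$ in a pseudodifferential
calculus designed for the purpose. He carries out that construction for $n=2$,
adds the semiclassical description of the resolvent at high energy, and moves
this structure through a contour integral by means of further blow-ups and the
pushforward theorem. One of the leading orders needs an additional argument,
due to Albin. Later work on forms \cite{gs} and on fibred boundary metrics
\cite{gtv,lv} takes the same route, and the approach through the spectral
measure \cite{ghs} also rests on a construction of the resolvent kernel. We
know of no earlier proof that avoids one.

\subsection{Main results}

We reprove the main theorem of \cite{sh}. The space $M^2_{w,sc}$ and its faces
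are recalled in Section \ref{space}.

\begin{theorem}[Sher]\label{main}
Let $M$ be asymptotically conic, of dimension $n\geq2$. Let $T>0$ and
$w=t^{-1/2}$. On the part of $M^2_{w,sc}$ where $t>T$, the function $H$ is
polyhomogeneous. It vanishes to infinite order at lb, rb and bf, and has order
at least $0$ at sc and at least $n$ at bf$_0$, lb$_0$, rb$_0$ and zf.
\end{theorem}

The connectedness of $N$ for $n=2$ is implicit in \cite{sh}, where the kernel
of $\Delta_N$ is taken to consist of the constants. It cannot be dropped. On
$\mathbb R^2\#\mathbb R^2$, with $z,z'$ in different ends and
$r\approx r'\approx\sqrt t$, one has $H\approx(t\log t)^{-1}$
\cite[Section 1]{gis}, which rules out a polyhomogeneous expansion at bf$_0$.

Apart from interior elliptic estimates and generalities on expansions, we
quote three classical results: the Fredholm theorem for $\Delta$ on weighted
Sobolev spaces, the local Minakshisundaram--Pleijel parametrix, and Nash's
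heat kernel bound. No pseudodifferential calculus on $M^2_{w,sc}$, pushforward
theorem or high-energy parametrix is needed, and dimension two costs one extra
paragraph. We do not recover the descriptions of the resolvent kernel in
\cite{gh,sh}, which are of independent interest.

\subsection{Outline of the proofs}

The only asymptotic construction takes place in one spatial variable. Let
$X=\bar M\times[0,\infty]_\rho$ and $\eps=x\rho$. A function on the interior
of $X$ is the same as a family of functions on $M$ indexed by $\eps>0$, and
$\Delta$ will always act at fixed $\eps$. For
$\lambda\in\mathbb C\setminus(-\infty,0]$, put
\[R_\lambda f=(\Delta+\eps^2\lambda)^{-1}(x^2f),\qquad
m(\lambda)=|\lambda|+\operatorname{dist}(\lambda,(-\infty,0])^{-1}.\]

\begin{theorem}\label{res}
Fix $\rho_0>0$. For $f\in C^\infty(X)$ supported in $\{\rho\leq\rho_0\}$, the
function $R_\lambda f$ is uniformly polyhomogeneous on $\{\rho\leq\rho_0\}$,
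with weight $4$.
\end{theorem}

The terms are defined in Section \ref{prelim}. Uniformity means in particular
that all constants grow at most polynomially in $m(\lambda)$.

From this we obtain two descriptions of $H$. By symmetry, let $r\leq2r'$.
First, $H$ differs from a local parametrix at $z'$ by a solution of the heat
equation with a smooth source at scale $r'$. Theorem \ref{res} expands that
solution as $r'\to\infty$, with errors that grow polynomially in $t/r'^2$.
Second, $\Delta^kH=(-\partial_t)^kH$ is small, so in each variable $H$ is close
to the finite-dimensional space of solutions of $\Delta^k\phi=0$ of a given
growth. This replaces $H$ by a finite sum $\sum c_{ij}(t)\phi_i(z)\phi_j(z')$,
with an error $O((r'^2/t)^k)$, and Theorem \ref{res} expands the $c_{ij}$. The
first description is accurate unless $t/r'^2$ is very large, and then the
second one is.

Theorem \ref{res} is proved by solving two model problems in alternation. This
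is the method of compound expansions \cite{mnp}. It was applied to low-energy
resolvents by Hintz \cite{hi}, and carried to all orders for $n\geq3$ by
Sussman \cite{su}, whose result is the closest to Theorem \ref{res}; see also
\cite{ls}. We need only the easier case off the spectrum, together with the
dependence on $\lambda$ and the case $n=2$. The polyharmonic approximation is
an analogue of the moment expansion on $\mathbb R^n$ \cite{dz} and of
large-scale regularity in homogenization \cite{abm}. Our contribution is to
combine the two so as to reach the full kernel.

Section 2 deduces Theorem \ref{main} from Theorem \ref{res} and two lemmas.
Section 3 proves Theorem \ref{res} and the first lemma, and the Appendix proves
the second.

\section{From one spatial variable to two}

\subsection{Preliminaries}\label{prelim}

Let $Y$ be a compact manifold with corners. For each boundary hypersurface
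$F$, choose a defining function $\rho_F$, and let
$V_F=\rho_F\partial_{\rho_F}$ in product coordinates near $F$. Put
$\rho_Y=\prod\rho_F$. A \emph{b-vector field} is a smooth vector field tangent
to every $F$. We write $u=O_b(\omega)$ if $u$, and each of its iterated
derivatives along b-vector fields, is bounded by a constant times $\omega$. We
call $u$ \emph{conormal} if $u=O_b(\rho_Y^{-a})$ for some $a$.

The function $u$ is \emph{polyhomogeneous} (phg) if at each $F$ it has an
expansion in terms $\rho_F^\alpha(\log\rho_F)^p$, which is joint at the
corners and may be differentiated termwise \cite{me1}. The numbers $\alpha$,
always real here, are the \emph{exponents} of $u$ at $F$. Polyhomogeneity is a
local property, and it is preserved when monomials in new defining functions
are substituted for the old ones. We use two more standard facts.

\medskip
\noindent\textbf{(A)} \emph{A function $u$ is phg if and only if there is a
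number $a$, which we call a weight for $u$, such that $u=O_b(\rho_Y^{-a})$
and, for each $F$ and each $L$, some polynomial $Q\neq0$ with real roots
satisfies}
\begin{equation}\label{test}
Q(V_F)u=O_b(\rho_F^L\rho_Y^{-a})\quad\text{near }F.
\end{equation}
\emph{If all exponents of a phg function exceed $-a$, then $a$ is a weight for
it.}

Indeed, a product of factors $(V_F-\alpha)^{p+1}$ removes any initial part of
an expansion. Conversely, integrating the Euler equation (\ref{test}) gives an
expansion whose exponents are roots of $Q$, with explicit integrals for the
coefficients and the remainder. Near a corner the $V_F$ commute, so the product
of the operators for two faces obeys the geometric mean of the two bounds.
Hence the coefficients at one face satisfy (\ref{test}) at the adjacent ones,
and the expansions are joint.

\medskip
\noindent\textbf{(B)} \emph{If $u$ is conormal and $|u|\leq C\omega$, where
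$\omega$ is a product of powers of the $\rho_F$, then
$u=O_b(\omega\rho_Y^{-1})$.}

To see this, apply
$\|u\|_{C^j}\leq C\|u\|_{C^0}^{1-j/J}\|u\|_{C^J}^{j/J}$, with $J$ large, on
unit boxes in the coordinates $\log\rho_F$ and the tangential coordinates.

\medskip
A family depending on the pair $(f,\lambda)$ of Theorem \ref{res} is
\emph{uniformly} phg if $a$ and the polynomials in (A) are independent of
$(f,\lambda)$, and each of the implied constants is at most
$Cm(\lambda)^k\|f\|_{C^k}$. Here $C$ and $k$ may depend on $L$ and on the
derivative taken. By the integral formulas just mentioned, the coefficients and
remainders of such a family are again uniformly phg.

Let $H_b^j$ be the $L^2$ Sobolev spaces of the metric $x^2g$, with
$L^2_b=H_b^0$. Call $\gamma\in\mathbb R$ \emph{indicial} if
$\gamma(\gamma+n-2)$ is an eigenvalue of $\Delta_N$. These numbers form a
discrete set. We defer the proofs of the following two lemmas.

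\begin{lemma}\label{zero}
a) If $\gamma>2-n$ is not indicial and $j\geq0$, then
$r^2\Delta:r^\gamma H_b^{j+2}\to r^\gamma H_b^j$ is onto and has
finite-dimensional kernel.

b) If $v\in r^\gamma L_b^2$ for some $\gamma$, and $\Delta v$ is phg on
$\bar M$, then $v$ is phg on $\bar M$.
\end{lemma}

\begin{lemma}\label{nash}
For every $k\geq0$, we have $|\partial_t^kH(t,z,z')|\leq C_kt^{-k-n/2}$ on
$(0,\infty)\times M\times M$.
\end{lemma}

\subsection{The space $M^2_{w,sc}$}\label{space}

The faces $w=0$, $x=0$ and $x'=0$ of $[0,\infty)_w\times\bar M\times\bar M$
are called zf, lb and rb. Blowing up $\{w=x=x'=0\}$ creates bf$_0$. Blowing up
$\{w=x=0\}$, $\{w=x'=0\}$ and $\{x=x'=0\}$ then creates lb$_0$, rb$_0$ and bf.
A last blow-up, of the intersection of bf with the lifted diagonal, creates sc
and yields $M^2_{w,sc}$.

Since $H$ is symmetric, we work only in the region $r\leq2r'$. Before the last
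blow-up, this region is covered by three charts, with the following defining
functions:
\[\begin{array}{c|ccccc}
&\text{bf}_0&\text{rb}_0&\text{zf}&\text{rb}&\text{bf}\\\hline
w\lesssim x'\lesssim x&x&x'/x&w/x'&&\\
x'\lesssim w\lesssim x&x&w/x&&x'/w&\\
x'\lesssim x\lesssim w&w&&&x'/x&x/w
\end{array}\]
The other coordinates are $y$ and $y'$. Outside the collar one uses $z$ in
place of $(x,y)$, and likewise for $z'$. We put
\[\rho=\frac r{r'},\qquad\tau=\frac t{r'^2},\qquad
s=\tau^{-1/2}=\frac w{x'},\qquad\Omega=\{\rho\leq2,\ \tau\geq1\}.\]
The set $\Omega$ lies in the first chart. Its defining functions are
$x,\rho,s$, and their product is $w$. Its b-vector fields are spanned by
$t\partial_t$ and the b-vector fields of $\bar M$ acting in $z$ or in $z'$.

We have $\Delta_zH=\Delta_{z'}H=-\partial_tH$, and $r,r'\leq2\sqrt t$ on
$\Omega$. So Lemma \ref{nash} bounds
$r^{2i}r'^{2j}\Delta_z^i\Delta_{z'}^j(t\partial_t)^lH$ by $Cw^n$ there. Interior
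elliptic estimates, on products of balls with radii comparable to $r$ and $r'$,
give
\begin{equation}\label{conormal}
H=O_b(w^n)\quad\text{on }\Omega.
\end{equation}

\subsection{A distant source}

In this subsection $\eps=x'$, so that $(z,\rho)$ is a point of $X$ with
$\eps=x\rho$. The metric $g_\eps=\eps^2g$ has Laplacian
$\Delta_\eps=\eps^{-2}\Delta$, and its heat kernel at time $\tau$ is
$\eps^{-n}H$. On the annulus $1/2<\rho<2$,
\[g_\eps=d\rho^2+\rho^2h(\eps/\rho),\]
which is smooth in $\eps\in[0,1/4]$. The point $z'$ has coordinates $(1,y')$.
Let $d$ be the $g_\eps$-distance from $(\rho,y)$ to this point.

The Minakshisundaram--Pleijel construction \cite[Chapter 2]{bgv} provides
\begin{equation}\label{local}
G=(4\pi\tau)^{-n/2}e^{-d^2/4\tau}\,\Phi(\tau,\rho,y,\eps,y')
\end{equation}
with the following properties. The amplitude $\Phi$ is smooth down to $\tau=0$
and $\eps=0$, and is supported where $\tau<1$ and $d$ is small. As $\tau\to0$,
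$G$ tends to the delta function of $g_\eps$ at $z'$. The error
$E=(\partial_\tau+\Delta_\eps)G$, extended by zero to $\tau\leq0$, is smooth in
all variables. (One takes for $\Phi$ a cutoff times a Borel sum of the heat
coefficients. These are integrals along short geodesics, and so are smooth in
$\eps$ and $y'$.)

\begin{proposition}\label{distant}
For $r'\geq8$ and $\rho\leq2$, we have $H=\eps^n(G-v)$, where
$v=v(\tau,z,\rho,y')$ is smooth in $(\tau,y')\in\mathbb R\times N$ and vanishes
for $\tau\leq0$. For $\rho_F\in\{x,\rho\}$ and each $L$, there is a polynomial
$Q\neq0$ with real roots such that
\[|Wv|\leq C(1+|\tau|)^k\eps^{-4},\qquad
|WQ(V_F)v|\leq C(1+|\tau|)^k\rho_F^L\eps^{-4}.\]
Here $W$ is any product of $\partial_\tau$, $\partial_{y'}$ and b-vector fields
on $X$, and $C,k$ depend on $W$ and $L$.
\end{proposition}

\begin{proof}
Duhamel's formula gives $H=\eps^n(G-v)$ with
$v=\int_{-\infty}^\tau e^{-(\tau-\tau')\Delta_\eps}E(\tau')\,d\tau'$. Multiply
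$E$ by a cutoff in $\eps$ which equals $1$ for $\eps\leq1/8$ and is supported
in $\eps<1/4$. Then $E$ is smooth on $\mathbb R\times X\times N$, with support
in $\{0\leq\tau\leq1,\ \rho\leq2\}$. Its Laplace transform $\hat E(\lambda)$ in
$\tau$ therefore decays faster than any power of $|\lambda|$ on
$\Re\lambda\geq0$, in every $C^k$ norm. For any $c>0$ and all real $\tau$,
\[v=\frac1{2\pi i}\int_{\Re\lambda=c}e^{\lambda\tau}
R_\lambda\bigl(\rho^2\hat E(\lambda)\bigr)\,d\lambda.\]
Differentiate under the integral, and then take $c=(1+|\tau|)^{-1}$. On this
line $|e^{\lambda\tau}|\leq e$ and $m(\lambda)\leq|\lambda|+1+|\tau|$, so
Theorem \ref{res} gives the estimates.
\end{proof}

\subsection{A Taylor formula}

\begin{proposition}\label{taylor}
For each integer $k>n/4$, there is a phg function $H_k$ on $\Omega$ with
$|H-H_k|\leq Cs^{2k}$.
\end{proposition}

\begin{proof}
Choose $\gamma\in(0,1)$ so that none of $\gamma+2,\dots,\gamma+2k$ is indicial.
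Applying Lemma \ref{zero} $k$ times, we see that
\[\Delta^k:r^{\gamma+2k}H_b^{2k}\to r^\gamma L_b^2\]
is onto, and that its kernel has a finite basis $\{\phi_i\}$ of phg functions.
Choose $\psi_i\in C_c^\infty(M)$ with $\int\phi_i\psi_j=\delta_{ij}$, and let
$\Pi u=\sum_i\phi_i\int\psi_iu$. This is a bounded projection onto the kernel,
so $\Delta^k$ restricts to an isomorphism on $\ker\Pi$. Now
$L^\infty\subset r^\gamma L_b^2$ and $H_b^{2k}\subset L^\infty$. If $u$ and
$\Delta^ku$ are bounded, then $u\in r^{\gamma+2k}H_b^{2k}$ by elliptic
estimates, and we obtain
\begin{equation}\label{remainder}
|(1-\Pi)u|\leq Cr^{2k+1}\sup_M|\Delta^ku|.
\end{equation}

Let $\Pi'$ be the same projection acting in $z'$, and set
\[H_k=\Pi\Pi'H=\sum_{i,j}c_{ij}(t)\phi_i(z)\phi_j(z'),\qquad
c_{ij}(t)=\int\psi_i\,e^{-t\Delta}\psi_j.\]
We have $1-\Pi\Pi'=(1-\Pi)+(1-\Pi')-(1-\Pi)(1-\Pi')$. Apply (\ref{remainder})
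to each term, once in each variable for the last. By Lemma \ref{nash},
\[|H-H_k|\leq C(r^{2k+1}+r'^{2k+1})t^{-k-n/2}+C(rr')^{2k+1}t^{-2k-n/2}.\]
On $\Omega$ this is at most $Cs^{2k}$, since $r\leq2r'$, $1\leq r'^2\leq t$ and
$n\geq2$.

To expand $c_{ij}$, take $\eps=w$ in Theorem \ref{res}. Let $\Gamma$ be the
parabola $\{(1+i\xi)^2:\xi\in\mathbb R\}$, on which
$m(\lambda)\leq|\lambda|+1$. The functional calculus gives
\[e^{-t\Delta}\psi_j=\frac{w^2}{2\pi i}\int_\Gamma e^\lambda
R_\lambda(r^2\psi_j)\,d\lambda.\]
After multiplication by a cutoff in $\eps$ equal to $1$ for $\eps\leq1$, the
function $r^2\psi_j$ satisfies the hypothesis of Theorem \ref{res}. Since
$e^\lambda$ decays exponentially along $\Gamma$, the integral is phg in $w$,
smoothly in $z\in\operatorname{supp}\psi_i$. Hence $c_{ij}$ is phg in $w$.
Finally, $w=x\rho s$ and $x'=x\rho$, so $H_k$ is phg on $\Omega$.
\end{proof}

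\subsection{Finishing the proof}

We treat the two overlapping regions $\tau\leq2$ and $\tau\geq1$ in turn.

Suppose that $\tau\leq2$. If $r'\leq8$, then $(t,z,z')$ stays in a compact
subset of $(0,\infty)\times M\times M$, where $H$ is smooth. Otherwise,
Proposition \ref{distant} applies. It shows that $\eps^nv$ is phg in
$(z,\rho,\sqrt\tau,y')$, and Taylor's theorem in $\tau$ shows that it vanishes
to infinite order at $\tau=0$. In the second and third charts, $x$, $\rho$ and
$\sqrt\tau=x'/w$ are monomials in the defining functions, and $\sqrt\tau$
vanishes on rb and bf. So $\eps^nv$ is phg on $M^2_{w,sc}$ in this region, and
vanishes to infinite order at rb, bf and sc.

The other term is $\eps^nG=(4\pi)^{-n/2}w^ne^{-d^2/4\tau}\Phi$. Its support
lies in the third chart, where we may use the coordinates
$(w,\sqrt\tau,\rho,y,y')$, with $\eps=w\sqrt\tau$. The face sc comes from
blowing up $\{\sqrt\tau=0,\ \rho=1,\ y=y'\}$. Since $d^2$ is a positive
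definite quadratic form in $(\rho-1,y-y')$ with smooth coefficients,
$e^{-d^2/4\tau}$ lifts to a smooth function which vanishes to infinite order at
bf. This proves polyhomogeneity for $\tau\leq2$, and the decay at rb and bf.

\medskip
Now consider $\Omega$. We verify (A) with weight $5$. By (\ref{conormal}),
Proposition \ref{taylor} and (B),
\begin{equation}\label{approx}
H-H_k=O_b(s^{2k}w^{-1}).
\end{equation}
Also, $H_k$ is bounded and phg, so it has weight $1$ for every $k$. Taking
$2k\geq L$, we obtain (\ref{test}) for $H$ at zf from (\ref{test}) for $H_k$.

Let $F$ be bf$_0$ or rb$_0$, and fix $L$. Near $F$ we have $r'\geq8$ and $G=0$,
so $H=-x'^nv$. The field $V_F$ acts at fixed $\tau=s^{-2}$, and $x'\geq w$. So
Proposition \ref{distant} provides a polynomial $Q$ and an integer $k$, which
we may take larger than $n/4$, such that
$|Q(V_F)H|\leq C\rho_F^Ls^{-2k}w^{-4}$. By (\ref{conormal}) and (B), this bound
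holds for all derivatives with the same $k$:
\begin{equation}\label{first}
Q(V_F)H=O_b(\rho_F^Ls^{-2k}w^{-5}).
\end{equation}
For this $k$, choose $\tilde Q$ with $\tilde Q(V_F)H_k=O_b(\rho_F^Lw^{-1})$.
Then (\ref{approx}) gives
\begin{equation}\label{second}
\tilde Q(V_F)H=O_b\bigl((\rho_F^L+s^{2k})w^{-1}\bigr).
\end{equation}
The function $Q(V_F)\tilde Q(V_F)H$ obeys both (\ref{first}) and
(\ref{second}), and
\[\min(\rho_F^Ls^{-2k},\ \rho_F^L+s^{2k})\leq\rho_F^L+\rho_F^{L/2}.\]
It is therefore $O_b(\rho_F^{L/2}w^{-5})$. Since $L$ is arbitrary, $H$ is phg
on $\Omega$.

By symmetry, $H$ is phg on all of $M^2_{w,sc}\cap\{t>T\}$, and it vanishes to
infinite order at lb as well. Lemma \ref{nash} gives $|H|\leq Cw^n$, and $w$
vanishes simply at bf$_0$, lb$_0$, rb$_0$ and zf. Thus $H$ has order at least
$n$ at those faces, and at least $0$ at sc. This proves Theorem \ref{main}.
\qed

\section{The low-energy resolvent of a single function}

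\subsection{Regular singular points}

Both model problems have a regular singular point, and one lemma serves for
both. On $(0,\sigma_0]_\sigma\times N$, let $D=\sigma\partial_\sigma$ and
$\mathcal L_0=-D^2+cD+\Delta_N$, with $c\in\mathbb R$. Let $B$ be a
differential operator in $D$ and $\partial_y$ whose coefficients are smooth
down to $\sigma=0$.

\begin{lemma}\label{ode}
If $v$ is conormal and $(\mathcal L_0+\sigma B)v$ is phg, then $v$ is phg. If
the hypotheses hold uniformly, and $B$ depends polynomially on $\lambda$, then
the conclusion holds uniformly.
\end{lemma}

\begin{proof}
Let $\mathcal C_\ell$ be the space of conormal $u$ with
$Q(D)u=O_b(\sigma^\ell)$ for some $Q\neq0$ with real roots. We have
$v=O_b(\sigma^{-a})$ for some $a$. By (A), it suffices to show that
$v\in\mathcal C_\ell$ implies $v\in\mathcal C_{\ell+1}$.

Expand the coefficients of $B$ by Taylor's theorem in $\sigma$, and use
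$(D-j)\sigma^j=\sigma^jD$. This shows that $\sigma Bv\in\mathcal C_{\ell+1}$,
and hence that $\mathcal L_0v\in\mathcal C_{\ell+1}$. So
$\mathcal L_0u=O_b(\sigma^{\ell+1})$ for some $u=Q(D)v$. The coefficient
$u_\mu(\sigma)$ of $u$ along a normalized eigenfunction of $\Delta_N$ with
eigenvalue $\mu$ satisfies
\[(-D^2+cD+\mu)u_\mu=O_b(\sigma^{\ell+1}),\]
with constants decaying rapidly in $\mu$. In particular, any finite sum of
these modes lies in $\mathcal C_{\ell+1}$.

For all but finitely many $\mu$, we have $\mu>0$ and
$-\beta^2+c\beta+\mu\geq1$ for both $\beta=\ell+1$ and $\beta=-a-1$. Apply the
maximum principle to the real and imaginary parts of $u_\mu$, with the barrier
$C_\mu\sigma^{\ell+1}+\eta\sigma^{-a-1}$, and let $\eta\to0$. This gives
$|u_\mu|\leq C_\mu\sigma^{\ell+1}$. Here $C_\mu$ is controlled by the right
side of the equation and by $|u_\mu(\sigma_0)|$, so it decays rapidly in $\mu$.
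The same applies to each $D^ju_\mu$. These modes therefore sum to
$O_b(\sigma^{\ell+1})$. Thus $u$, and hence $v$, lies in
$\mathcal C_{\ell+1}$.

The polynomials used depend only on $c$, $N$, $a$ and the polynomials for
$(\mathcal L_0+\sigma B)v$. Each estimate uses finitely many steps, and each
step is linear in the data and in the coefficients of $B$. This proves the last
assertion.
\end{proof}

\subsection{The two model problems}

The first model is $\Delta$ itself. In the collar,
\begin{equation}\label{collar}
r^2\Delta=-(r\partial_r)^2-(n-2)r\partial_r+\Delta_N+xB,
\end{equation}
where $B$ is an operator in $r\partial_r=-x\partial_x$ and $\partial_y$ with
coefficients smooth on $\bar M$.

\begin{proof}[Proof of Lemma \ref{zero}]
The map in a) is Fredholm whenever $\gamma$ is not indicial. This is the basic
theorem on elliptic operators with cylindrical ends; see \cite{lm} or
\cite[Chapter 5]{me2}. A distribution which annihilates the range of $\Delta$
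on $r^\gamma H_b^{j+2}$ is a harmonic function, and by duality and elliptic
estimates it is $O(r^{2-n-\gamma})$. If $\gamma>2-n$, it tends to zero at
infinity, so it vanishes by the maximum principle. This proves a). In b),
elliptic estimates for the metric $x^2g$ show that $v$ is conormal, and Lemma
\ref{ode} applies with $\sigma=x$.
\end{proof}

We use the following consequence.

\medskip
\noindent$(*)$ \emph{If $b<n-2$ and $f_0$ is uniformly phg on $\bar M$ with
exponents greater than $b$, then $r^2\Delta v=f_0$ has a solution with the same
properties.}
\medskip

Indeed, choose a non-indicial $\gamma$ with $-\gamma$ slightly larger than $b$,
and apply a fixed bounded right inverse
$r^\gamma L^2_b\to r^\gamma H^2_b$. Then $v=O_b(r^\gamma)$ by elliptic
estimates, and $v$ is uniformly phg by Lemma \ref{ode}.

The second model lives on the cone $C_N=(0,\infty)_\rho\times N$, with metric
$d\rho^2+\rho^2h(0)$ and Laplacian $\Delta_C$. Let $\kappa$ be the smaller of
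$1$ and the least positive indicial number.

\begin{lemma}\label{cone}
Let $f_0$ be uniformly phg on $[0,\infty]\times N$, with exponents greater than
$2$ at $\rho=0$ and vanishing to infinite order at $\rho=\infty$. Then
$\rho^2(\Delta_C+\lambda)v=f_0$ has a uniformly phg solution which vanishes to
infinite order at $\rho=\infty$ and satisfies
\[v=v^0+O_b(\rho^\kappa)\quad\text{as }\rho\to0,\]
with $v^0$ locally constant on $N$.
\end{lemma}

\begin{proof}
Use the Friedrichs extension of $\Delta_C$, and write $m=m(\lambda)$. The
spectral theorem gives $\|u\|_{H^1}\leq Cm^2\|(\Delta_C+\lambda)u\|_{L^2}$ on
its domain. Since $\rho^{-2}f_0\in L^2$, we may put
$v=(\Delta_C+\lambda)^{-1}\rho^{-2}f_0$. Applying the same inequality to $v$
times a cutoff to $\rho>R\geq1$, we find
\[\|v\|_{H^1(\rho>2R)}\leq Cm^2\bigl(\|f_0\|_{L^2(\rho>R)}
+R^{-1}\|v\|_{H^1(\rho>R)}\bigr).\]
After $j$ iterations, $\|v\|_{H^1(\rho>R)}=O(R^{-j})$. Elliptic estimates on
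balls of radius comparable to $\min(\rho,1)$ now show that $v$ vanishes to
infinite order at infinity and is $O_b(\rho^{-n/2})$ at the tip. All constants
are polynomial in $m$. By Lemma \ref{ode}, with $\sigma=\rho$ and
$B=\lambda\rho$, the function $v$ is uniformly phg.

Let $\alpha_0$ be the least exponent of $v$ at the tip. Since
$\rho^2\Delta_Cv=f_0-\lambda\rho^2v$, the part of the expansion with exponents
below $\min(\alpha_0+2,2)$ is harmonic. It is thus a combination of terms
$\rho^\alpha\phi(y)$ with $\Delta_N\phi=\alpha(\alpha+n-2)\phi$, together with
$\log\rho$ if $n=2$. A negative indicial $\alpha$ satisfies $\alpha\leq2-n$, so
the corresponding term has infinite energy near the tip. The same holds for
$\log\rho$ when $n=2$. As $v\in H^1$, neither can be the leading term. Hence
$\alpha_0\geq0$, the terms with exponent below $2$ are harmonic, and no
logarithm occurs among them. The stated form of $v$ follows.
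\end{proof}

\subsection{Proof of Theorem \ref{res}}

The function $u=R_\lambda f$ solves $Pu=f$, where
\[P=r^2\Delta+\lambda\rho^2.\]
A b-vector field $W$ on $\bar M$, acting at fixed $\eps$, becomes the b-vector
field $W+r^{-1}(Wr)\rho\partial_\rho$ on $X$. These fields, together with
$\eps\partial_\eps$ at fixed $z$, span all b-vector fields on $X$.

Let $\A^{a,b}$ be the space of uniformly phg families on $X$ which vanish to
infinite order at $\rho=\infty$, and whose exponents are greater than $a$ at
$\rho=0$ and greater than $b$ at $x=0$. It is preserved by $P$. Fix a compactly
supported cutoff $\chi(\rho)$ equal to $1$ near $\rho=0$, and a cutoff
$\theta(x)$ supported in the collar and equal to $1$ near $x=0$. All sums below
are finite.

\medskip
\noindent\emph{Inner step. If $e\in\A^{a,b}$ and $b-a\leq n-2$, there is
$u\in\A^{a,b}$ with $e-Pu\in\A^{a+2,b}$.}

Expand $e$ at $\rho=0$ and substitute $\rho=\eps/x$. Modulo $\A^{a+2,b}$,
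\[e=\chi\sum_{a<\alpha\leq a+2}\ \sum_p\eps^\alpha(\log\eps)^pe_{\alpha p}(z),\]
where the exponents of $e_{\alpha p}$ exceed $b-\alpha$. Since $b-\alpha<n-2$,
statement $(*)$ gives solutions of $r^2\Delta v_{\alpha p}=e_{\alpha p}$ whose
exponents also exceed $b-\alpha$. Put
$u=\chi\sum\eps^\alpha(\log\eps)^pv_{\alpha p}$. The errors are
$\lambda\rho^2u$ and a commutator with $\chi$, which is supported away from
$\rho=0$. Both lie in $\A^{a+2,b}$.

\medskip
\noindent\emph{Outer step. If $e\in\A^{b+3,b}$, there is $u\in\A^{b,b}$ with
$e-Pu\in\A^{b,b+1}$. If $n=2$, we can arrange that
$e-Pu\in\A^{b+\kappa,b+1}$.}

Expand $e$ at $x=0$ and substitute $x=\eps/\rho$. Modulo $\A^{b+3,b+1}$,
\[e=\theta\sum_{b<\beta\leq b+1}\ \sum_p\eps^\beta(\log\eps)^p
e_{\beta p}(\rho,y),\]
where the exponents of $e_{\beta p}$ at $\rho=0$ exceed $b+3-\beta\geq2$. Let
$v_{\beta p}$ be the solutions given by Lemma \ref{cone}, and put
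$u=\theta\sum\eps^\beta(\log\eps)^pv_{\beta p}\in\A^{b,b}$. By (\ref{collar}),
$P=\rho^2(\Delta_C+\lambda)+xB$ in the collar. The errors come from $xB$ and
from a commutator with $\theta$, which is supported away from $x=0$. Both lie
in $\A^{b,b+1}$.

If $n=2$, then $N$ is connected, so each $v^0_{\beta p}$ is a single constant.
Add to $u$ the term $(1-\theta)\chi\sum\eps^\beta(\log\eps)^pv^0_{\beta p}$,
which is supported away from $x=0$. Near $\rho=0$, the new $u$ is a function of
$\eps$ alone plus an element of $\A^{b+\kappa,b}$. Since $\Delta$ annihilates
functions of $\eps$, the exponents of $e-Pu$ at $\rho=0$ now exceed $b+\kappa$.

\medskip
Given $e\in\A^{b+3,b}$, the outer step thus leaves an error in
$\A^{a,b+\kappa}$, where $a=b$ if $n\geq3$ and $a=b+\kappa$ if $n=2$. In both
cases $b+\kappa-a\leq n-2$. Two inner steps then leave an error in
$\A^{a+4,b+\kappa}\subset\A^{b+\kappa+3,b+\kappa}$. So each such cycle raises
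$b$ by $\kappa$, using corrections in $\A^{b,b}$. Start from
$f\in\A^{-1,-4}$. For any $L$, finitely many cycles produce
\[u_L\in\A^{-4,-4}\quad\text{with}\quad f_L=f-Pu_L\in\A^{L,L}.\]

It remains to estimate $q=R_\lambda f-u_L$ for $\eps\leq\rho_0$. It satisfies
$(\Delta+\eps^2\lambda)q=x^2f_L$, and therefore also
\[(\Delta+\eps^2\lambda)\,\eps\partial_\eps q
=x^2\eps\partial_\eps f_L-2\eps^2\lambda q,\]
and so on for higher derivatives. Each $(\eps\partial_\eps)^jf_L$ is
$O(\eps^L(1+\eps r)^{-n})$, so its norm in $L^2(M)$ is $O(\eps^{L-n/2})$. The
spectral theorem gives
$\|(\Delta+\eps^2\lambda)^{-1}\|\leq m(\lambda)\eps^{-2}$. By induction on $j$,
\[\|(\eps\partial_\eps)^jq\|_{L^2(M)}=O(\eps^{L-2-n/2}).\]
This norm dominates the $L_b^2$ norm. Elliptic estimates for $P$ on unit balls
of $x^2g$ then give $q=O_b(\eps^{L-2-n/2})$ on $\{\rho\leq\rho_0\}$. Every
constant here is at most $Cm(\lambda)^k\|f\|_{C^k}$ for some $C$ and $k$.

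Finally, $\eps=x\rho$ is the product of the defining functions on
$\{\rho\leq\rho_0\}$, each $u_L$ has weight $4$, and $L$ is arbitrary. So
$R_\lambda f=u_L+q$ satisfies (A) uniformly, with weight $4$. \qed

\appendix
\section{The on-diagonal bound}

We prove Lemma \ref{nash}. Cover $M$ by finitely many relatively compact charts
and sectors $\{r>2,\ y\in U\}$, each bi-Lipschitz to an open subset of
$\mathbb R^n$. There is a subordinate partition of unity whose gradients are
$O(1/r)$. The Euclidean Sobolev inequality gives, for $u\in C_c^\infty(M)$,
\[\|u\|_{n/(n-1)}\leq C(\|\nabla u\|_1+\|u/r\|_1).\]
The last term can be omitted. On the ends, integration by parts gives
\[\int_2^\infty|u|\,r^{n-2}\,dr\leq
\frac1{n-1}\int_2^\infty|\partial_ru|\,r^{n-1}\,dr.\]
On the connected compact set $\{r\leq3\}$, the Poincar\'e inequality bounds the
$L^1$ norm of $u$ by a constant times
$\|\nabla u\|_1+\|u\|_{L^1(2\leq r\leq3)}$.

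Applying the resulting inequality to $u^2$, and using H\"older's inequality, we
obtain
\[\|u\|_2^{1+n/2}\leq C\|u\|_1\|\nabla u\|_2^{n/2}.\]
By Nash's theorem (\cite{na}; see \cite[Section 2.4]{da}), this inequality
implies $H(t,z,z')\leq Ct^{-n/2}$ for all $t>0$. In particular,
$\|H(t,z,\cdot)\|_2^2=H(2t,z,z)\leq Ct^{-n/2}$. Now
\[\partial_t^kH(t,z,z')=\bigl\langle(-\Delta)^ke^{-t\Delta/3}H(t/3,z,\cdot),\
H(t/3,z',\cdot)\bigr\rangle,\]
and $\|\Delta^ke^{-t\Delta/3}\|\leq C_kt^{-k}$ by the spectral theorem. The
lemma follows. \qed

\end{document}
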